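# A Completeness Theorem for Finite-Turn Expressions, and Equivalence of Weighted Finite-Turn Pushdown Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce finite-turn expressions, which extend weighted regular expressions with a two-sided loop and can describe every weighted pushdown automaton with a bounded number of turns. We prove that the laws of associative algebras, loop unrolling and a Salomaa-style uniqueness rule are complete for them over every field. It follows that multiplicity equivalence of finite-turn pushdown automata is decidable. So is language equivalence of unambiguous, and of probabilistic, finite-turn pushdown automata.

## 1 Introduction

Schützenberger [15] showed how to decide whether two finite automata accept every word the same number of times. The same question for pushdown automata, called *multiplicity equivalence*, is a long-standing open problem [1]. It contains equivalence of unambiguous context-free grammars [10], and it is interreducible with language equivalence of probabilistic pushdown automata [5].

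A classical way to restrict a pushdown automaton is to bound the number of *turns*, the moments at which it switches from pushing to popping. Ginsburg and Spanier [6] introduced finite-turn automata in 1966, together with the corresponding *ultralinear* grammars. Valiant [20] decided equivalence of the deterministic ones in 1974, long before Sénizergues [17] solved the general deterministic problem. For nondeterministic automata, language equivalence is undecidable already with one turn. For multiplicities, the closest published result we know treats one turn whose position is marked in the input [1, 7].

In this paper we decide multiplicity equivalence for any number of turns, with no markers. The main difficulty is that several turns give rise to *products* of non-rational series, and such products satisfy identities that do not respect the positions, or even the number, of the turns.

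Our approach comes from the completeness theorem of Różowski and Silva [13] for probabilistic regular expressions. They use derivatives to turn expressions modulo the axioms into an automaton with linear structure. Its finitely generated parts are systems of equations, and a rule in the style of Salomaa [14] makes their solutions provably unique. Finite generation is immediate in their setting, because an expression has finitely many derivatives. It fails as soon as there is a stack. We recover it by differentiating only the *valid equations*, and by reducing each derivative modulo the equations that define the unknowns.

Our contributions are the following.

- We introduce finite-turn expressions with an inference system (Section 2), and translate finite-turn automata into them (Section 3).
- We prove the system sound (Section 6) and complete (Section 7) over every field.
- We deduce that equivalence is decidable for weighted, unambiguous and probabilistic finite-turn pushdown automata (Corollary 7.8).

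Results recalled from the literature are set off in quotation blocks. Proofs omitted from the main text are in the appendix.

## 2 Finite-Turn Expressions

Fix a field $k$ and a finite alphabet $A$. Let $S=k\langle\langle A\rangle\rangle$ be the algebra of series $f:A^*\to k$ under the concatenation product. The *order* $\operatorname{ord}f$ is the length of a shortest word with nonzero coefficient, and $\operatorname{ord}0=\infty$. The order of a matrix is the least order of an entry.

**Syntax.** Expressions are generated by
$$e,f::=\lambda\in k\mid a\in A\mid e+f\mid ef\mid e^*\mid\langle L,L',b\rangle_i .$$
In the last clause, $L=(L_a)_{a\in A}$ and $L'=(L'_a)_{a\in A}$ are families of matrices in $k^{p\times p}$, $b$ is a row of $p$ expressions, and $1\le i\le p$.

The *constant term* $E(e)\in k$ preserves scalars, sums and products, and satisfies $E(a)=0$, $E(e^*)=1$ and $E(\langle L,L',b\rangle_i)=E(b_i)$. We allow $e^*$ only when $E(e)=0$.

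**Semantics.** The map $[\![-]\!]$ into $S$ preserves scalars, letters, sums and products, and $[\![e^*]\!]=(1-[\![e]\!])^{-1}$. The row $X=\langle L,L',b\rangle$ denotes the solution of
$$X=\sum_{a\in A}(aXL_a+XaL'_a)+b.\tag{1}$$
There is exactly one solution, since (1) determines the coefficients by induction on word length.

**Axiomatisation.** Let $\equiv$ be the least congruence closed under the following.

- **(Alg)** The axioms of unital associative $k$-algebras.
- **(Star)** $e^*\equiv1+ee^*$.
- **(Turn)** The components of (1), for $X=\langle L,L',b\rangle$.
- **(Unique)** Suppose that each of $h_1,\dots,h_n$ is equivalent to a finite sum of terms $e\,h_j\,f$ with $E(e)E(f)=0$. Then $h_i\equiv0$ for all $i$.

As we can subtract, **Unique** says that guarded linear systems have at most one solution.

*Example 2.1.* Let $k=\mathbb Q$, and consider the loops
$$Y=1+aY+Yb,\qquad Z=1-bZ+Zc,\qquad W=\tfrac12(aW+Wc+Y+Z).$$
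Unrolling $Y$ gives $YZ\equiv Z+aYZ+YbZ$. Unrolling $Z$ gives $YZ\equiv Y-YbZ+YZc$. Adding the two shows that $YZ$ solves the equation for $W$, so $YZ\equiv W$ by **Unique**. The left side is described with two turns, and the right side by a linear grammar, which needs only one.

## 3 From Automata to Expressions

A *weighted pushdown automaton* has finitely many states and transitions. A transition has a nonzero weight in $k$ and reads a letter or $\varepsilon$. It pushes a symbol, pops a specified symbol, or is *neutral*. An accepting run leads from the initial state to a final state, and starts and ends with the empty stack. A *turn* is a push followed by a pop with only neutral moves in between. The automaton is *$s$-turn* if every accepting run has at most $s$ turns. We regard $s$ as part of its description.

The *behaviour* of the automaton maps a word to the sum of the weights of its accepting runs, where weights multiply along a run. For this sum to make sense, we assume one of two conditions:

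- every word has finitely many accepting runs; or
- $k=\mathbb Q$, the weights are positive and all the sums converge, as they do for probabilistic automata.

A grammar is *ultralinear* if its nonterminals are divided into levels so that every rule has one of two forms. Either it is $X\to uYv$ with $u,v\in A^*$ and $Y$ on the level of $X$, or it rewrites $X$ to a word of letters and lower-level nonterminals. Weighted grammars are subject to the same two conditions, with derivations in place of runs.

**Lemma 3.1.** *The behaviour of a weighted finite-turn pushdown automaton, or of a weighted ultralinear grammar, is denoted by an expression that can be computed from it.*

## 4 Roadmap to Completeness

Let $F$ be the algebra of expressions modulo $\equiv$. Soundness says that $[\![-]\!]$ induces a homomorphism $F\to S$, and completeness says that this homomorphism is injective.

We prove injectivity on larger and larger subalgebras, adjoining one loop at a time.

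1. We start from the rational series, and rewrite a loop as $\Xi=\sum_a a\,\Xi\,\alpha_a+\beta$.
2. We present a vector $Z$ of elements built from $\Xi$ by a linear system $HZ=0$. The valid equations $cZ=0$ form a linear automaton. If the part reachable from $c$ has finite dimension, **Unique** proves $cZ=0$.
3. We show that the dimension is finite when the $\alpha_a$ generate an algebra that is essentially a polynomial ring in one variable. We call this case *tame*.
4. We show that, for irreducible $\alpha$, infinite dimension would force $\alpha$ to be tame. So the dimension is finite in this case too.
5. Two inductions remove the independence and irreducibility assumptions made along the way.

## 5 Derivatives and Skew Fields

The left and right *derivatives* of a series are $(\partial_uf)(w)=f(uw)$ and $(\partial'_uf)(w)=f(wu)$. They act on matrices entrywise, and satisfy
$$f=f(\varepsilon)+\sum_aa\,\partial_af,\qquad \partial_u(fg)=(\partial_uf)g+\sum_{u=u'u'',\ u''\ne\varepsilon}f(u')\,\partial_{u''}g.\tag{2}$$
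The mirror identities hold for $\partial'$. In particular, $\partial'_u(fg)=f\,\partial'_ug$ whenever $\operatorname{ord}g\ge|u|$. Every statement of this section has a mirror image, obtained by reversing words and transposing matrices, and we use both.

A subalgebra $R\subseteq S$ is *closed* if it contains $A$, is closed under both derivatives, and contains $f^{-1}$ whenever $f\in R$ and $f(\varepsilon)\neq0$. By Gaussian elimination, a square matrix over $R$ with invertible constant term is then invertible over $R$. The least closed subalgebra is the algebra $\mathsf{Rat}$ of rational series.

Elements of $S^p$ are columns. A right $R$-submodule $N\subseteq S^p$ is *saturated* if $y\in N$ and $y(\varepsilon)=0$ imply $\partial'_ay\in N$ for all $a$. For example, $\{x\in R^p:Px=0\}$ is saturated for every matrix $P$ over $S$.

**Lemma 5.1 (Saturation).** *Let $R$ be closed and $N\subseteq S^p$ saturated. Let $B$ consist of $\sigma$ columns from $N$ whose constant terms form a basis of $\{y(\varepsilon):y\in N\}$. Then $N\subseteq BS^\sigma$. If $N\subseteq R^p$, then $N=BR^\sigma$, and $B$ forms the first $\sigma$ columns of a matrix in $\mathrm{GL}_p(R)$.*

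**Lemma 5.2 (Linearisation).** *Let $\varphi$ be a homomorphism from a $k$-algebra to a division ring, such that a square matrix $M$ is invertible whenever $\varphi(M)$ is. Let $T$ be a subspace containing $1$. Take finitely many elements obtained from $T$ by sums, products and inverses of elements outside $\ker\varphi$. They occur as components of the solution of a system $Mx=b$, with $M,b$ over $T$ and $\varphi(M)$ invertible.*

> **The skew field of series** [3, §§2.9 and 7.5]. The algebra $S$ is a semifir. It therefore embeds in a division ring $D$ with the following property: a matrix over $S$ that has rank $n$ over $D$ is a product $PQ$ of matrices over $S$, where $P$ has $n$ columns.

A $k$-space of matrices over $S$ is *$C$-thin* if, for each $N\geq1$, its restrictions to words of length less than $N$ span a space of dimension at most $CN$. It is *thin* if it is $C$-thin for some $C$. For example, $k[a]$ is thin and $k\langle a,b\rangle$ is not. Thinness is preserved by finite sums and by multiplication with a fixed matrix on either side.

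The next lemma controls identities between products of series. Its proof is the only place where $D$ is used.

**Lemma 5.3 (Thinness).** *Let $R$ be closed, and let $P$ be a matrix over $S$ such that $Px\neq0$ for all nonzero $x\in R^p$. For every $q$ there is a $C$ such that, for all $W\in S^q$, the following space is $C$-thin:*
$$\{\gamma W:\gamma\in R^{p\times q},\ P\gamma W=0\}.$$

We also need one special property of the series denoted by expressions. We extend a series linearly from words to polynomials.

**Lemma 5.4 (Recurrences).** *Let $f=[\![e]\!]$, let $u$ be a word, and let $\zeta\in k\langle A\rangle$ have constant term $0$. Then the sequence $n\mapsto f(\zeta^nu)$ satisfies a linear recurrence with constant coefficients.*

Finally, let $\alpha=(\alpha_a)_{a\in A}$ be a family of $p\times p$ matrices over $S$. Put $\alpha(a_1\cdots a_n)=\alpha_{a_n}\cdots\alpha_{a_1}$. Let $\mathcal A_j$ be the $k$-span of the $\alpha(u)$ with $|u|\le j$, and let $\mathcal A=\bigcup_j\mathcal A_j$. We say that $\alpha$ is:

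- *tame* if $\mathcal A$ is a finitely generated $k[z]$-module for some central $z\in\mathcal A$;
- *rational* if its entries lie in $\mathsf{Rat}$;
- *irreducible* if it is rational and the only $\alpha$-invariant saturated submodules of $\mathsf{Rat}^p$ are $0$ and $\mathsf{Rat}^p$.

> **Algebras of linear growth** [19]. A finitely generated prime $k$-algebra of Gelfand–Kirillov dimension at most one is a finite module over its centre. By the Artin–Tate lemma and Noether normalisation, it is then a finite module over $k[z]$ for some central $z$.

**Lemma 5.5 (Growth).** *An irreducible family $\alpha$ is tame in each of the following cases:*

*(a) $\mathcal A$ is thin;*

*(b) some $U\in\mathrm{GL}_p(S)$ makes all $U^{-1}\alpha_aU$ block upper triangular, with two nonempty diagonal blocks.*

## 6 Soundness

**Theorem 6.1 (Soundness).** *If $e\equiv f$, then $[\![e]\!]=[\![f]\!]$.*

*Proof.* The equations hold by definition, and $E(e)=[\![e]\!](\varepsilon)$. Under the premise of **Unique**, if all $[\![h_i]\!]$ have order at least $n$, then they all have order at least $n+1$. So they vanish. ∎

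For $f\in F$ we write $f(\varepsilon)$ for $E(f)$. If $E(e)=0$, then $(1-e)e^*=1$ in $F$. The element $h=e^*(1-e)-1$ then satisfies $h=eh$, so $h=0$. Thus every element of $F$ with nonzero constant term is invertible. By Gaussian elimination, so is every square matrix over $F$ with invertible constant term. In particular, Lemma 5.2 applies to $E:F\to k$.

## 7 Completeness

Call a subalgebra $R\subseteq F$ *faithful* if it contains $A$, the map $[\![-]\!]$ is injective on it, and its image is closed. We identify such an $R$ with its image. Every valid identity between elements of $R$ then holds in $F$.

**Step 1: The rational base.** The following is known [2, 4]. Its short proof is the model for Step 2.

**Lemma 7.1.** *The least subalgebra of $F$ that contains $A$ and is closed under inverting units is faithful.*

*Proof.* Its image is $\mathsf{Rat}$. Apply Lemma 5.2 to the span of $1$ and $A$, and add a component equal to $1$. This makes any given element a component of a column $Z$ with $Z=Z(\varepsilon)+\sum_aa\mu_aZ$, where the $\mu_a$ are matrices over $k$.

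Let $V$ be the space of rows $c$ over $k$ with $[\![cZ]\!]=0$. For $c\in V$ we have $cZ=\sum_aa(c\mu_a)Z$, and hence $c\mu_a\in V$. Applying **Unique** to a basis of $V$ gives $VZ=0$. ∎

**Step 2: The automaton of valid equations.** Let $R$ be faithful, and let $\Xi\in F^{1\times p}$ satisfy
$$\Xi=\sum_aa\,\Xi\,\alpha_a+\beta,\tag{3}$$
with $\alpha_a$ and $\beta$ over $R$. Until the end of Lemma 7.5 we assume that

**(I1)** $[\![\Xi]\!]x\notin R$ for every nonzero $x\in R^p$.

Put $T=\Xi R^p+R$. By (I1), $[\![-]\!]$ is injective on $T$. Moreover, each row $c\in T^{1\times n}$ is uniquely of the form $\Xi r+g$, with $r\in R^{p\times n}$ and $g\in R^{1\times n}$. We call $\tau(c)=r$ its *top part*.

Define $\partial_ac=\Xi\alpha_ar+\partial_a(\beta r+g)$. Equation (3) and the faithfulness of $R$ give the following *fundamental identity* in $F$:
$$c=c(\varepsilon)+\sum_aa\,\partial_ac .$$

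A *presentation of size $n$* consists of a column $Z\in F^n$ and a matrix $H\in T^{(n-1)\times n}$ such that $HZ=0$, $Z(\varepsilon)\ne0$, and $H(\varepsilon)$ has rank $n-1$. Fix one, and consider its space of valid equations
$$\mathcal N=\{c\in T^{1\times n}:[\![cZ]\!]=0\}.$$

For $c\in\mathcal N$ we have $c(\varepsilon)Z(\varepsilon)=0$. Hence $c(\varepsilon)=o(c)H(\varepsilon)$ for a unique row $o(c)$ over $k$. Define
$$\delta_ac=\partial_a\bigl(c-o(c)H\bigr).$$
The fundamental identity yields
$$c=o(c)H+\sum_aa\,\delta_ac,\qquad cZ=\sum_aa\,(\delta_ac)Z.\tag{4}$$
It follows that $\delta_ac\in\mathcal N$. So $\mathcal N$ is a $k$-linear automaton with output $o$ and transitions $\delta_a$.

Put $\delta_{ua}=\delta_a\delta_u$, and extend $\delta$ linearly to polynomials. The behaviour of the state $c$ is the row of series $\theta_c(u)=o(\delta_uc)$. Iterating (4) gives
$$[\![c]\!]=\theta_c[\![H]\!].\tag{5}$$
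Some $n-1$ columns of $H$ form an invertible matrix over $F$, so the entries of $\theta_c$ are denoted by expressions.

Top parts evolve by
$$\tau(\delta_ac)=\alpha_a\bigl(\tau(c)-\tau(o(c)H)\bigr).\tag{6}$$
In particular,
$$\tau(\delta_uc)=\alpha(u)\tau(c)\quad\text{whenever }|u|\le\operatorname{ord}\theta_c.\tag{7}$$

Let $\langle c\rangle$ be the $k$-span of all the states $\delta_uc$.

**Lemma 7.2.** *If $c\in\mathcal N$ and $\langle c\rangle$ has finite dimension, then $cZ=0$ in $F$.*

*Proof.* Let $c_1,\dots,c_m$ be a basis of $\langle c\rangle$. By (4), **Unique** applies to the elements $c_iZ$. ∎

In Steps 3 and 4 we also assume that

**(I2)** $g[\![Z]\!]\neq0$ for every nonzero $g\in R^{1\times n}$.

This makes $\tau$ injective on $\mathcal N$.

**Step 3: Tame loops.**

**Lemma 7.3.** *Assume (I1) and (I2). If $\alpha$ is tame, then $\langle c\rangle$ has finite dimension for every $c\in\mathcal N$.*

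*Proof.* Let $z=\alpha(\zeta)$ witness tameness, where $\zeta$ is a polynomial. After subtracting a scalar, we may assume that $\zeta$ has constant term $0$. Choose $m\ge\deg\zeta$ such that the products $\alpha(u)z^i$ with $|u|\le m$ and $i\ge0$ span $\mathcal A$.

Let $\mathcal M$ be the $\mathcal A$-module generated by $\tau(c)$ and the top parts of the rows of $H$. By (6), it contains $\tau\langle c\rangle$. It is a finitely generated module over a polynomial ring acting through $z$. Its torsion part has finite dimension, and the quotient by that part is free. Fix a basis of the quotient, and define the *degree* of an element of $\mathcal M$ as the largest degree of its coordinates. The elements of degree below any given bound form a space of finite dimension.

Suppose that $\langle c\rangle$ has infinite dimension. By (6), the differences $\tau(\delta_\zeta d)-z\tau(d)$, for $d\in\langle c\rangle$, lie in one finite-dimensional subspace of $\mathcal M$. As $\tau$ is injective, there is a $d\in\langle c\rangle$ such that $\tau(d)$ has positive degree, larger than all degrees in that subspace. Then $\tau(\delta_\zeta^id)$ has degree $\deg\tau(d)+i$. So the states $\delta_\zeta^id$ are linearly independent.

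By Lemma 5.4, the finitely many sequences $i\mapsto\theta_d(\zeta^iu)$ with $|u|\le m$ satisfy a common linear recurrence. Let $\chi\neq0$ be its characteristic polynomial, and put $d'=\chi(\delta_\zeta)d$. Then $d'\ne0$, and
$$o(\delta_u\delta_\zeta^id')=0\qquad(|u|\le m,\ i\ge0).$$
Repeated use of (7) gives $\tau(\delta_u\delta_\zeta^id')=\alpha(u)z^i\tau(d')$ for these $u$ and $i$.

Let $V$ be the span of these states. Then $d'\in V$, $o(V)=0$ and $\tau(V)=\mathcal A\,\tau(d')$. For $v\in V$, equation (6) gives $\tau(\delta_av)=\alpha_a\tau(v)\in\tau(V)$, so $\delta_av\in V$ by injectivity. Hence $\theta_{d'}=0$. By (5) and (I1) we get $d'=0$, a contradiction. ∎

**Step 4: Irreducible loops.** An infinite-dimensional automaton has nonzero states whose output is zero for arbitrarily long. By (7), each such state yields many valid equations, and we feed these to the thinness lemma.

**Lemma 7.4.** *Assume (I1) and (I2). If $\alpha$ is irreducible, then $\langle c\rangle$ has finite dimension for every $c\in\mathcal N$.*

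*Proof.* Suppose that some $\langle c\rangle$ has infinite dimension. We show that $\alpha$ is tame, which contradicts Lemma 7.3. We work in $S$ and omit the semantic brackets.

Call $y\in S^p$ *$(j,q)$-narrow* if $\Xi\mathcal A_jy\subseteq R^{1\times q}W$ for some $W\in S^q$. If $y$ is $(j,q)$-narrow, then:

- $\alpha_ay$ is $(j-1,q)$-narrow;
- $ys$ is $(j,q)$-narrow for every $s\in S$;
- $y+y'$ is $(j,q+q')$-narrow if $y'$ is $(j,q')$-narrow;
- $\partial'_vy$ is $(j,q+1)$-narrow if $|v|\le\operatorname{ord}y$.

For the last item, let $x\in\mathcal A_j$ and $\Xi xy=gW$. Then $\Xi x\,\partial'_vy=\partial'_v(gW)\in g\,\partial'_vW+R$.

Fix $j\geq p$. The requirement $\operatorname{ord}\theta_d\ge j$ imposes finitely many linear conditions, so some nonzero $d\in\langle c\rangle$ meets it. The column $y_0=\tau(d)Z$ is nonzero by (I2). For $|u|\le j$, equation (7) and $(\delta_ud)Z=0$ give $\Xi\alpha(u)y_0\in R^{1\times n}Z$. So $y_0$ is $(j,n)$-narrow.

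We now build columns $b_1,b_2,\dots$ with linearly independent constant terms. Let $b_1=\partial'_vy_0$, where $v$ is a shortest word with $y_0(v)\ne0$. Suppose that $B=(b_1,\dots,b_\sigma)$ has been built and that some $\alpha_ab_i$ is not in $BS^\sigma$. Choose $\sigma$ rows on which $B$ is invertible. Choose $s\in S^\sigma$ such that $y=\alpha_ab_i-Bs$ vanishes on those rows. Then $y\neq0$. Put $b_{\sigma+1}=\partial'_vy$, where $v$ is a shortest word with $y(v)\ne0$. Its constant term is nonzero and vanishes on the chosen rows, so it is independent of the earlier ones.

The process stops with $1\le\sigma\le p$ and $BS^\sigma$ invariant under $\alpha$. By the four rules above, every $b_i$ is $(j-p,q)$-narrow, where $q$ depends only on $n$ and $p$.

If $\sigma<p$ for some $j$, complete $B$ to an invertible matrix by constant columns. Lemma 5.5(b) then shows that $\alpha$ is tame.

Otherwise $B$ is invertible for every $j$. Each unit column $e_i$ is then $(j-p,pq)$-narrow, say with witness $W$. For $x\in\mathcal A_{j-p}$, the column
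$$\begin{pmatrix}xe_i\\-\Xi xe_i\end{pmatrix}$$
is annihilated by the row $P=(\Xi\ \ 1)$, and its entries are left $R$-combinations of $1$ and the entries of $W$. By (I1), Lemma 5.3 applies to $P$. So $\mathcal A_{j-p}e_i$ is $C$-thin, with $C$ independent of $j$. Hence $\mathcal A$ is thin, and $\alpha$ is tame by Lemma 5.5(a). ∎

**Step 5: Removing the assumptions.** We first remove (I2).

**Lemma 7.5.** *Assume (I1), and let $\alpha$ be tame or irreducible. Then $cZ=0$ in $F$ for every presentation $(Z,H)$ and every $c\in\mathcal N$.*

*Proof.* We use induction on the size $n$. If (I2) holds, Lemmas 7.2–7.4 give the result. This covers $n=1$, where $Z$ is a unit.

Otherwise $\{g\in R^{1\times n}:g[\![Z]\!]=0\}$ is a nonzero saturated left module. By Lemma 5.1, it contains the last row of some $U\in\mathrm{GL}_n(R)$. Replace $Z,H,c$ by $UZ,HU^{-1},cU^{-1}$, which is allowed because $TR\subseteq T$. Now $[\![Z_n]\!]=0$.

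Let $Z',H',c'$ be obtained by deleting the last coordinate or column. Choose $i<n$ with $Z_i(\varepsilon)\neq0$. The kernel of $H'(\varepsilon)$ is spanned by $Z'(\varepsilon)$, so we can select $n-2$ rows $H''$ of $H'$ with independent constant terms. The system
$$H''Y=0,\qquad Y_i=Z_i$$
has an invertible matrix, and therefore a unique solution $Y\in F^{n-1}$. Uniqueness in $S$ gives $[\![Y]\!]=[\![Z']\!]$.

The pair $(Y,H'')$ is a presentation of size $n-1$, and $c'$ and the rows of $H'$ are valid equations for it. By induction, $c'Y=0$ and $H'Y=0$ in $F$. So both $Z$ and $\binom Y0$ solve the system $HX=0$, $X_i=Z_i$, whose matrix is invertible. They are therefore equal, and $cZ=c'Y=0$. ∎

Write $R(\Xi)$ for the least subalgebra of $F$ that contains $R$ and the entries of $\Xi$ and is closed under inverting units. We now remove (I1) and irreducibility.

**Lemma 7.6 (Adjunction).** *Let $R$ be faithful, and let $\Xi$ satisfy (3) with $\alpha$ rational or tame. Then $R(\Xi)$ is faithful.*

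*Proof.* We use induction on $p$, the case $p=0$ being trivial.

Suppose that $N\subseteq R^p$ is saturated and $\alpha$-invariant, and take $U$ from Lemma 5.1. Write
$$\Xi U=(\Xi'\ \ \Xi''),\qquad\beta U=(\beta'\ \ \beta''),\qquad U^{-1}\alpha_aU=\begin{pmatrix}\alpha'_a&\nu_a\\0&\alpha''_a\end{pmatrix}.$$
Then (3) splits into
$$\Xi'=\sum_aa\Xi'\alpha'_a+\beta',\qquad\Xi''=\sum_aa\Xi''\alpha''_a+\Bigl(\sum_aa\Xi'\nu_a+\beta''\Bigr).\tag{8}$$
If $\alpha$ is rational but not irreducible, there is such a splitting over $\mathsf{Rat}$ with two smaller rational blocks. We then adjoin $\Xi'$ and $\Xi''$ in turn, by induction.

So let $\alpha$ be tame or irreducible. Put $\xi=[\![\Xi]\!]$ and $N=\{x\in R^p:\xi x\in R\}$. This module is saturated. It is $\alpha$-invariant because $\partial_a(\xi x)=\xi\alpha_ax+\partial_a(\beta x)$.

*Case $N\neq0$.* Split along $N$. The row $[\![\Xi']\!]$ has entries in $R$. By faithfulness, the corresponding row over $R$ solves the first equation of (8) in $F$. By **Unique**, it equals $\Xi'$. If $N=R^p$, we are done. Otherwise $\alpha$ is tame, either by assumption or by Lemma 5.5(b). The algebra of $\alpha''$ is a homomorphic image of $\mathcal A$, so $\alpha''$ is tame as well. By induction, $R(\Xi)=R(\Xi'')$ is faithful.

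*Case $N=0$.* This is (I1). By Lemma 5.2, any $f\in R(\Xi)$ is a component of the solution $x$ of an invertible system $Mx=b$ over $T$. Then $Z=\binom x1$ and $H=(M\ \ {-b})$ form a presentation, and $f=cZ$ for a unit row $c$. By Lemma 7.5, $[\![f]\!]=0$ implies $f=0$.

It remains to show that the image of $R(\Xi)$ is closed under derivatives. By the product rule, it suffices to treat $\xi$. We have $\partial_a\xi=\xi\alpha_a+\partial_a\beta$. Differentiating (3) on the right by a letter shows that the right derivative $y$ of $\xi$ satisfies $y=\sum_aa\,y\,\alpha_a(\varepsilon)+g$, with $g$ in the image. Hence
$$y^\top=\Bigl(I-\sum_aa\,\alpha_a(\varepsilon)^\top\Bigr)^{-1}g^\top$$
has entries in the image too. ∎

**Theorem 7.7 (Completeness).** *If $[\![e]\!]=[\![f]\!]$, then $e\equiv f$.*

*Proof.* We show by structural induction that every faithful $R$ extends to a faithful subalgebra containing a given expression. Scalars, letters, sums, products and stars are immediate.

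For $X=\langle L,L',b\rangle$, first extend $R$ so that it contains the entries of $b$. Put $G=(I-\sum_aaL'_a)^{-1}$. Then **Turn** gives
$$X=\sum_aaX(L_aG)+bG,$$
and Lemma 7.6 applies with the rational family $\alpha_a=L_aG$.

Starting from Lemma 7.1, we obtain a faithful subalgebra containing both $e$ and $f$. ∎

**Corollary 7.8.** *Over any computable field, equivalence is decidable for finite-turn expressions, weighted finite-turn pushdown automata and weighted ultralinear grammars. In particular, the following are decidable for finite-turn pushdown automata:*

1. *multiplicity equivalence;*
2. *language equivalence of unambiguous automata;*
3. *language equivalence of probabilistic automata with rational probabilities.*

*Proof.* By Lemma 3.1 it suffices to treat expressions. Search in parallel for a derivation of $e\equiv f$ and for a word on which $[\![e]\!]$ and $[\![f]\!]$ differ. Derivations are checkable and coefficients are computable. By Theorems 6.1 and 7.7, exactly one search succeeds. For the three items take $k=\mathbb Q$, with all weights equal to $1$ in the first two. ∎

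## 8 Discussion

We proved that unique solvability of guarded linear systems accounts for every identity between finite-turn series, and deduced that these identities are decidable. Since stars and loops can be nested freely, the result also covers some automata with unboundedly many turns, such as iterations of finite-turn automata.

**Related work.** The plan of the proof is taken from Różowski and Silva [13]: a provable derivative decomposition, an automaton on expressions modulo the axioms, and unique solutions on its finitely generated parts. They build on Salomaa [14] and Milius [11]. Completeness for rational series over a field is contained in [2, 4].

Deterministic finite-turn equivalence is due to Valiant [20], and Sénizergues [18] placed it in coNP for a fixed number of turns. Corollary 7.8 replaces determinism by unambiguity or by weights. It is incomparable with the theorem for all deterministic pushdown automata [17].

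Semenov [16] decided equivalence between an unambiguous grammar and a finite automaton. Makarov [10] explains why polynomial identities obstruct the natural matrix extension of that method. Multiplicity equivalence for other restricted classes, including bounded languages, is studied in [1, 12]. The use of division rings in equivalence problems goes back to Harju and Karhumäki [7].

Lemma 5.2 is a standard construction. Lemma 5.1 and Part 2 of Appendix C adapt Cohn's inverse weak algorithm and inertia arguments [3]. The case distinction in Lemma 7.6 was suggested by the Ostrowski–Kolchin theorem in differential algebra [8], which reduces algebraic relations among primitives to linear ones.

**Future work.** Our procedure comes with no complexity bound, and we do not settle multiplicity equivalence for arbitrary grammars. The next case is that of grammars of finite index [9], where loops such as $X=YXZ+1$ have non-rational contexts. There the space $T$ of Step 2 is no longer closed under derivatives.

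## A Translation of Automata

*Proof of Lemma 3.1.* A run is *balanced* if it starts and ends with the empty stack. It is *prime* if, in addition, it starts with a push and ends with the matching pop. For runs from $p$ to $q$ with exactly $t\le s$ turns, we use three nonterminals of level $t$:

- $B^t_{pq}$ for balanced runs;
- $P^t_{pq}$ for prime runs ($t\geq1$);
- $C^t_{pq}$ for a prime run followed by neutral moves ($t\geq1$).

In the rules below, $x,y\in A\cup\{\varepsilon\}$ are the labels of the transitions mentioned. The weight of a rule is the product of their weights.

| Rule | Condition |
|---|---|
| $B^0_{pp}\to\varepsilon$ | none |
| $B^t_{pq}\to xB^t_{p'q}$ | a neutral move $p\to p'$ |
| $B^t_{pq}\to C^t_{pq}$ and $C^t_{pq}\to P^t_{pq}$ | $t\ge1$ |
| $B^t_{pq}\to P^{t_1}_{pr}B^{t_2}_{rq}$ | $t_1,t_2\ge1$ and $t_1+t_2=t$ |
| $C^t_{pq}\to C^t_{pq'}y$ | a neutral move $q'\to q$ |
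| $P^t_{pq}\to xB^{t'}_{p'q'}y$ | a push $p\to p'$, a pop $q'\to q$ of the same symbol, and $t=\max(t',1)$ |

Every run decomposes in exactly one way. So derivations and runs are in weight-preserving bijection, and the grammar is ultralinear. The behaviour is the sum of the series of the $B^t_{pq}$ with $p$ initial and $q$ final.

Now take any weighted ultralinear grammar. Delete the nonterminals that occur in no complete derivation. Use fresh nonterminals to split the rules within a level, so that each emits at most one letter. The row $X$ of series of one level then satisfies
$$X=\sum_a(aXL_a+XaL'_a)+XU+b,$$
where $U$ is the matrix of unit rules and $b$ is polynomial in the letters and the lower levels.

Under the first condition of Section 3, $U$ is nilpotent. Under the second, $\sum_iU^i$ converges. In both cases $I-U$ is invertible over $k$. Moving $XU$ to the left and multiplying on the right by $(I-U)^{-1}$ gives the form (1). We conclude by induction on the level. ∎

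## B Saturation and Linearisation

*Proof of Lemma 5.1.* Complete $B$ by constant columns to a matrix $U$ with invertible constant term. Each $y\in N$ can be written as $B\lambda+\sum_ay_aa$, with $\lambda\in k^\sigma$ and $y_a\in N$. Iterating shows that the last $p-\sigma$ coordinates of $U^{-1}y$ have arbitrarily large order. So they vanish, and $y\in BS^\sigma$. If $N\subseteq R^p$, then $U^{-1}y$ is over $R$, so $y\in BR^\sigma$. ∎

*Proof of Lemma 5.2.* Elements of $T$ solve systems of size one, and systems can be placed side by side. Suppose that $Mx=b$ has been constructed.

- For $x_i+x_j$, add an unknown $y$ with $y-x_i-x_j=0$.
- For $x_ix_j$, add a column of unknowns $y$ with $My-bx_j=0$. Then $y_i=x_ix_j$.
- For $x_i^{-1}$, use the system $My-bt=0$, $y_i=1$. Then $t=x_i^{-1}$.

In the first two cases the new matrix is block triangular, with diagonal blocks invertible under $\varphi$. In the third, the Schur complement of $M$ is $x_i$, and $\varphi(x_i)\ne0$. ∎

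## C Thinness

*Proof of Lemma 5.3.* Let $K$ be the division subring of $D$ generated by $R$. Call $P$ *strongly independent* if $Px\ne0$ for all nonzero $x\in K^p$.

**Part 1: The strongly independent case.** Fix $j$. Let $y_i=\gamma_iW$, for $1\le i\le n$, be elements of the space that have order $j$ and linearly independent homogeneous parts of degree $j$. It suffices to show that $n\le p^2q$.

For each word $v$ of length $j$, the product rule gives
$$\partial'_vy_i=\gamma_i\,\partial'_vW+r_{iv},\qquad r_{iv}\in R^p.\tag{9}$$
As $\operatorname{ord}y_i=j$, we also have $P\,\partial'_vy_i=\partial'_v(Py_i)=0$. Let $M_i$ be the matrix over $R$ formed by $\gamma_i$ followed by the columns $r_{iv}$. Then
$$PM_i=P\gamma_i\,\bigl(I_q\ \big|\ (-\partial'_vW)_v\bigr).$$
The last factor does not depend on $i$. So the rows of all the $PM_i$ span a left $D$-space of dimension at most $q$. Choose a set $J$ of at most $q$ indices whose rows span it.

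Let $x$ be a column over $K$ with $M_ix=0$ for all $i\in J$. Then $PM_ix=0$ for every $i$. By strong independence, $M_ix=0$ for every $i$. Hence the matrix $M$ obtained by stacking all the $M_i$ has rank at most $pq$ over $K$, and so over $D$. A square submatrix with invertible constant term is invertible, so $M(\varepsilon)$ has rank at most $pq$ over $k$.

Consider the matrix whose rows list the degree-$j$ coefficients of the entries of the $y_i$. Taking constant terms in (9) shows that it factors through $M(\varepsilon)$. So the degree-$j$ parts of these entries span a space of dimension at most $pq$. Each $y_i$ has $p$ entries, so $n\le p^2q$.

**Part 2: A strongly independent factor.** Write $P=\hat P\rho$, with $\hat P$ over $S$, $\rho\in R^{m\times p}$ and $m$ least. We claim that $\hat P$ is strongly independent.

Suppose that $\hat Px=0$ with $0\ne x\in K^m$. Apply Lemma 5.2 to the identity of $D$, with $T=R$. It gives a matrix $(M_1\ M_2)$ over $R$ with $n$ rows, $m+n'=n+1$ columns and rank $n$, whose kernel over $D$ is spanned by a column $\binom x{x'}$. The rows of $(\hat P\ \ 0)$ annihilate this column, so adding them leaves the rank equal to $n$. Hence there is a factorisation over $S$, of inner size $n$,
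$$\begin{pmatrix}M_1&M_2\\\hat P&0\end{pmatrix}=\begin{pmatrix}P_1\\P_2\end{pmatrix}Q,\qquad Q=(Q_1\ Q_2).$$

We can take $Q$ over $R$. Indeed, $\{g\in S^{1\times n}:gQ\text{ is over }R\}$ is a saturated left $R$-module. It contains the rows of $P_1$, which has rank $n$. By Lemma 5.1, it therefore contains the rows of some $B\in\mathrm{GL}_n(S)$. Replace $Q$ by $BQ$ and each $P_i$ by $P_iB^{-1}$.

Since $x\neq0$, the matrix $M_2=P_1Q_2$ has trivial kernel over $D$. So $Q_2$ has rank $n'$. Its columns lie in the saturated module $\{y\in R^n:P_2y=0\}$. By Lemma 5.1, there is a $U\in\mathrm{GL}_n(R)$ such that at least $n'$ columns of $P_2U$ vanish. Then $\hat P=(P_2U)(U^{-1}Q_1)$ factors through size $n-n'=m-1$, with right factor over $R$. This contradicts the choice of $m$.

**Part 3: Returning to $P$.** Let $N$ be the set of rows $g\in R^{1\times p}$ for which there is a constant $\ell$ with
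$$\operatorname{ord}(gy)\ge\operatorname{ord}(\rho y)-\ell\qquad\text{for all }y\in S^p.$$
This is a left $R$-module containing the rows of $\rho$. It is saturated, because $(\partial_ag)y=\partial_a(gy)$ when $g(\varepsilon)=0$.

If $N$ were proper, Lemma 5.1 would give a nonzero $x\in R^p$ with $Nx=0$. Then $\rho x=0$ and $Px=0$, contrary to the hypothesis. So $N$ contains the unit rows, and a single $\ell$ satisfies $\operatorname{ord}y\ge\operatorname{ord}(\rho y)-\ell$ for all $y$.

Let $Y$ be the space in the statement. By Part 1 applied to $\hat P$, the space $\rho Y$ is $m^2q$-thin. The coefficients of $\rho y$ below length $j+\ell$ determine those of $y$ below length $j$. So $Y$ is $(1+\ell)m^2q$-thin, and this constant does not depend on $W$. ∎

## D Recurrences

*Proof of Lemma 5.4.* Let $t$ be a commuting indeterminate. We build a weighted automaton over $k[t]$ for the series $(t\zeta)^*u$. For each word of $\zeta$, it has a cycle through the initial state spelling that word, whose first edge has weight $t$ times the coefficient of the word. It also has a path spelling $u$ from the initial state to the final state.

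Let $x_a\in k[t]^{d\times d}$ be its transition matrices. Every cycle carries a factor $t$, so every product of $d$ of these matrices is divisible by $t$. Substituting $x_a$ for $a$ therefore defines a homomorphism $S\to k[[t]]^{d\times d}$. One entry of the image of $f$ is $\sum_nf(\zeta^nu)t^n$.

We show by induction on $e$ that the image of $[\![e]\!]$ has entries in $k(t)$. This is clear for scalars and letters, and is preserved by sums, products and inverses. For a loop, (1) becomes a finite linear system over $k(t)$ in the entries of the image. Iterating its homogeneous part shows that any homogeneous solution over $k[[t]]$ is divisible by every power of $t$, and so is zero. After clearing denominators, the same holds over $k((t))$. The system thus has a unique solution, which lies in $k(t)$ by Cramer's rule.

A sequence with a rational generating function satisfies a linear recurrence. ∎

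## E Growth

*Proof of Lemma 5.5.*

**Primeness.** We claim that, for $y,y'\in\mathcal A$,
$$y\,\mathcal A_p\,y'=0\quad\Longrightarrow\quad y=0\ \text{ or }\ y'=0.\tag{10}$$
The modules $N_i=\{x\in\mathsf{Rat}^p:y\mathcal A_ix=0\}$ are saturated, and
$$N_{i+1}=\{x\in N_i:\alpha_ax\in N_i\text{ for all }a\}.$$
By Lemma 5.1, each strict inclusion lowers the dimension of the space of constant terms. The chain is therefore stationary from $N_p$ on, and $N_p$ is $\alpha$-invariant. It contains the columns of $y'$. By irreducibility it is $0$ or $\mathsf{Rat}^p$, which proves (10). In particular, $\mathcal A$ is prime.

**An order bound.** We claim that there is an $m$ such that
$$0\ne y\in\mathcal A_n\quad\Longrightarrow\quad\operatorname{ord}y\le mn.\tag{11}$$
The entries of $\alpha$ are rational, so they lie in a finite-dimensional space $V\ni1$ closed under left derivatives [15]. The entries of $y$ then lie in $V^n$, the span of products of $n$ elements of $V$, where $V^0=k$.

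The ideal $J=\{\pi\in k\langle A\rangle:\partial_\pi V=0\}$ has finite codimension $m\geq1$. Every word $u$ of length $m$ is therefore congruent modulo $J$ to a combination of shorter words. Let $\pi_u\in J$ be $u$ minus that combination. By (2), $\partial_\pi V^i\subseteq V^{i-1}$ for all $\pi\in J$ and $i\ge1$.

Suppose that a nonzero $f\in V^n$ has order greater than $mn$. Write a shortest word in its support as $u_1\cdots u_nv$, with $|u_i|=m$ and $v\ne\varepsilon$. The series $\partial_{\pi_{u_1}\cdots\pi_{u_n}}f$ lies in $k$. Yet its coefficient at $v$ is $f(u_1\cdots u_nv)\ne0$. This contradiction proves (11).

**A thin image.** In each case we find a linear map $\psi$ on $\mathcal A$ with thin image, such that
$$\operatorname{ord}(yxy)\ge\operatorname{ord}\psi(y)\qquad\text{for all }x,y\in\mathcal A.\tag{12}$$
In case (a), take the identity.

In case (b), write
$$U^{-1}yU=\begin{pmatrix}y_1&*\\0&y_2\end{pmatrix},\qquad\psi(y)=\operatorname{diag}(y_1,y_2).$$
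Modulo terms of order at least $\operatorname{ord}\psi(y)$, the matrix $U^{-1}yU$ is strictly block upper triangular. This gives (12).

Let $B$ be the first block of columns of $U$, and let $P$ be the last block of rows of $U^{-1}$. Then $P\mathcal AB=0$. The module $\{x\in\mathsf{Rat}^p:Px=0\}$ is saturated, invariant and proper, so it is zero. Applying Lemma 5.3 with $R=\mathsf{Rat}$ to each column of $B$ shows that $\mathcal AB$ is thin. Hence the blocks $y_1$ form a thin space.

Similarly, $\{g\in\mathsf{Rat}^{1\times p}:gB=0\}$ is saturated, invariant and proper. By Lemma 5.1, its annihilator in $\mathsf{Rat}^p$ is nonzero. That annihilator is saturated and invariant, so it is all of $\mathsf{Rat}^p$, and the module itself is zero. The mirror image of Lemma 5.3 now shows that $P\mathcal A$ is thin. Hence the blocks $y_2$ form a thin space too.

**Conclusion.** Let the image of $\psi$ be $C$-thin. Suppose that $y\in\mathcal A_n$ and $\operatorname{ord}\psi(y)>m(2n+p)$. By (11) and (12), $y\mathcal A_py=0$. By (10), $y=0$. Therefore
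$$\dim\mathcal A_n\le C\bigl(m(2n+p)+1\bigr).$$
So $\mathcal A$ is a finitely generated prime algebra of at most linear growth, and $\alpha$ is tame by the theorem of Small and Warfield recalled in Section 5. ∎
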